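\documentclass[reqno,letterpaper,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lb}{\partial^0}
\newcommand{\HS}[1]{\|#1\|_{\mathrm{HS}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\title{On the $\ell_0$ Isoperimetric Coefficient for\\ Unconditional Convex Bodies}
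\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every unconditional convex body $K\subseteq\R^n$ has $\ell_0$ isoperimetric coefficient $\psi_K=\Theta(n^{-1/2})$. This is the order attained by the cube, and no measurable set does better. The lower bound holds for all unconditional log-concave measures. We also prove a bounded differences inequality for these measures. Together the two results extend the Gaussian form of Harper's inequality: the points within $k$ coordinate changes of a set of measure $1/2$ have measure at least $\Phi(ck/\sqrt n)$, for every $k\ge1$. As an application, the worst-case conductance of Coordinate Hit-and-Run on unconditional convex bodies is $\Theta(n^{-3/2})$.
\end{abstract}

\section{Introduction}

Random walks are the standard way to draw a uniform point from a high-dimensional convex body, and the speed of a walk is governed by an isoperimetric inequality adapted to its steps. For the Ball Walk the relevant inequality is Euclidean. It is the subject of the Kannan--Lov\'asz--Simonovits conjecture, which was recently proved (see \cite{BKL}, and \cite{MZ} for the unconditional case).

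Coordinate Hit-and-Run (CHAR) picks a uniformly random axis and moves to a uniform point of the chord in that direction. Its steps are short in the $\ell_0$ distance, which counts the coordinates in which two points differ. Polynomial mixing of CHAR was proved by Laddha and Vempala \cite{LV} and by Narayanan and Srivastava \cite{NS}, and from a cold start by Narayanan, Rajaraman and Srivastava \cite{NRS}. The arguments of \cite{LV,NRS} rest on the following notion.

\begin{definition}
The \emph{$\ell_0$ boundary} $\lb S$ of $S\subseteq\R^n$ is the set of points outside $S$ that differ from some point of $S$ in exactly one coordinate. Two sets are \emph{axis-disjoint} if no axis-parallel line meets both. The \emph{$\ell_0$ isoperimetric coefficient} of a set $K$ of finite positive volume is
\[
\psi_K:=\inf\frac{\vol(K\setminus(S_1\cup S_2))}{\min\{\vol(S_1),\vol(S_2)\}},
\]
where the infimum is over axis-disjoint $S_1,S_2\subseteq K$ of positive volume.
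\end{definition}

Fernandez \cite{F1} found the order of this coefficient for the cube, by shaking the two sets into a position where a theorem of Harper \cite{Har} applies.
\begin{quote}
For $n\ge2$ and every measurable $K\subseteq\R^n$ of finite positive volume,
\begin{equation}\label{eq:cube}
\psi_{[0,1]^n}=\Theta(n^{-1/2})\qquad\text{and}\qquad\psi_K=O(n^{-1/2}).
\end{equation}
\end{quote}
In later work \cite{F2} he used mass transport to obtain a general lower bound. Recall that a set or a measure is \emph{unconditional} if it is invariant under all sign changes of the coordinates.
\begin{quote}
Let $Q$ be an unconditional convex body. If a convex body $K$ contains a translate of $rQ$ and lies in a translate of $RQ$, then
\begin{equation}\label{eq:F2}
\psi_K=\Omega\left(\frac{r}{n^2R}\right).
\end{equation}
\end{quote}
Kook and Vempala \cite{KV} bypassed $\psi_K$ and bounded the spectral gap of CHAR below by $c/(n^3C_P)$, for bodies that contain a unit ball and have Poincar\'e constant $C_P$. Gibbs samplers for smooth log-concave densities are studied in \cite{ALZ,GDK,Wad}.

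The first open question of \cite{F1} asks for lower bounds beyond the cube, and conjectures that unconditional bodies satisfy an analogue of Harper's theorem. For unconditional convex bodies, \eqref{eq:cube} and \eqref{eq:F2} place $\psi_K$ between $n^{-2}$ and $n^{-1/2}$. Our main result closes this gap.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that every unconditional log-concave probability measure $\mu$ on $\R^n$ and every Borel set $S$ with $\mu(S)\le1/2$ satisfy
\begin{equation}\label{eq:main}
\mu(\lb S)\ge\frac{c}{\sqrt n}\,\mu(S).
\end{equation}
In particular, $\psi_K=\Theta(n^{-1/2})$ for every unconditional convex body $K\subseteq\R^n$, $n\ge2$.
\end{theorem}

Thus every unconditional convex body maximizes $\psi_K$ among all measurable sets, up to an absolute constant. No normalization of the body is needed.

\begin{remark}
Neither hypothesis can be dropped. The unconditional set $[-1,1]^n\cup\{2\le|x_i|\le3\text{ for all }i\}$ has coefficient $0$. Next let $K$ be the convex hull of $[0,1]^n\cup[-1,0]^n$. It meets an orthant with $k$ positive coordinates in volume $1/\binom nk$. The number of positive coordinates of a uniform point of $K$ is therefore uniform on $\{0,\dots,n\}$, and $\psi_K\le1/\lfloor n/2\rfloor$. This body lies between $[-\frac12,\frac12]^n$ and $[-1,1]^n$, so no bound that is linear in $r/R$, as \eqref{eq:F2} is, can imply Theorem~\ref{thm:main}.
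\end{remark}

Our second result, whose proof is much shorter, extends McDiarmid's inequality from product measures to the same class.

\begin{theorem}\label{thm:conc}
Let $\mu$ be an unconditional log-concave probability measure on $\R^n$. Let $g:\R^n\to\R$ be a Borel function that varies by at most $c_i$ on every line parallel to the $i$th axis. Then for all $t>0$,
\[
\mu\Big(g-\int g\,d\mu\ge t\Big)\le\exp\Big(-\frac{t^2}{16\sum_ic_i^2}\Big).
\]
\end{theorem}

The two theorems give the Gaussian form of Harper's inequality at every distance, down to a single step. Here $\Phi$ is the standard normal distribution function.

\begin{corollary}\label{cor:harper}
Let $\mu$ be as above and let $\mu(S)\ge1/2$. For every integer $k\ge1$, the set of points within $\ell_0$ distance $k$ of $S$ has measure at least $\Phi(ck/\sqrt n)$, where $c>0$ is absolute.
\end{corollary}

For CHAR we obtain a sharp conductance bound.

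\begin{corollary}\label{cor:char}
CHAR has conductance $\Omega(n^{-3/2})$ on every unconditional convex body in $\R^n$. For every $n\ge2$ there is such a body on which its conductance is $O(n^{-3/2})$.
\end{corollary}

Our proof of Theorem~\ref{thm:main} does not use shaking. We move mass out of $S$ along a flow whose flux $j$ has $\sum_i|\partial_ij_i|$ of order $\sqrt n$ times the density of $\mu$. Such a flow certifies that $\lb S$ is large. Vector fields serve as dual certificates in \cite{KV} as well, where mean square estimates suffice. Here $\lb S$ may have measure only $n^{-1/2}$, so the main terms must be bounded pointwise. The flow is built from a Brenier map, a tool brought to this problem in \cite{F2}, and from the coupling in Borell's stochastic proof of the Pr\'ekopa--Leindler inequality \cite{Bor,Leh}. The cube bound \eqref{eq:cube} is used once, at a scale where the measure is essentially a product.

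The paper is organized as follows. Section~\ref{sec:prelim} fixes notation and lists the results we quote. Section~\ref{sec:lb} reduces Theorem~\ref{thm:main} to an inequality at a single scale, which is proved in Section~\ref{sec:flow}. Section~\ref{sec:conc} proves Theorem~\ref{thm:conc} and the corollaries. Two technical lemmas are proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

Unless stated otherwise, $c$ and $C$ are positive absolute constants that may change from line to line. We write $|\cdot|$ for the Euclidean norm and $\HS{\cdot}$ for the Hilbert--Schmidt norm. For a vector field $v$, $\nabla v$ is the matrix $(\partial_kv_i)_{i,k}$. Log-concave measures are assumed to have densities, and one letter denotes both a measure and its density. The Poincar\'e constant $C_P(\mu)$ is the least $P$ with $\Var_\mu g\le P\int|\nabla g|^2d\mu$ for all smooth $g$. The letters $Z,Z'$ denote standard Gaussian vectors independent of everything else, and $\gamma_\sigma$ is the density of $\sigma Z$. If $S$ is Borel then $S\cup\lb S$ is analytic, so $\lb S$ is Lebesgue measurable.

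\begin{definition}
A \emph{convex corner} is a convex body $K\subseteq[0,\infty)^n$ that contains $\prod_i[0,x_i]$ whenever it contains $x$. A \emph{monotone measure} is a log-concave probability measure on $(0,\infty)^n$ whose density is nonincreasing in each coordinate.
\end{definition}

For bounded measurable $g:\R^n\to\R^k$, differentiating the Gaussian kernel and applying Bessel's inequality gives
\begin{equation}\label{eq:bessel}
\nabla_x\,\E g(x+\sigma Z)=\frac1\sigma\E\big[g(x+\sigma Z)Z^\top\big],\qquad
\HS{\E[gZ^\top]}\le(\E|g|^2)^{1/2}.
\end{equation}
Besides \eqref{eq:cube}, we quote the following results.
\begin{enumerate}
\item[(A)] If two log-concave probability measures are within total variation distance $1/2$, their Poincar\'e constants agree up to an absolute factor. This is \cite[Theorem 5.5]{Mil} together with the equivalence of the Cheeger and Poincar\'e inequalities for log-concave measures.
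\item[(B)] If $\nu$ and $q\nu$ are probability measures, then $W_2^2(q\nu,\nu)\le2C_P(\nu)\Var_\nu q$, where $W_2$ is the quadratic Wasserstein distance \cite{Liu}.
\item[(C)] The Brenier map between two smooth positive probability densities on $\R^n$ is a smooth diffeomorphism of $\R^n$ \cite{CF}.
\item[(D)] If a probability density is $e^{-|z|^2/2}$ times a log-concave function, then $C_P\le1$, and a $1$-Lipschitz function deviates from its mean by more than $t$ with probability at most $2e^{-t^2/2}$ \cite{BL,Led}.
\item[(E)] For smooth $g:\R^n\to\R^n$ and convex $\Psi:\R^n\to[0,\infty)$ one has $\E\Psi(g(Z)-g(Z'))\le\E\Psi(\frac\pi2\nabla g(Z)Z')$ \cite{Pis}.
\item[(F)] A log-concave probability measure $\mu\propto e^{-V}$ on $\R^n$ has $\Var_\mu V\le n$ (see \cite{FMW}).
\end{enumerate}

\section{Lower bound on $\psi_K$}\label{sec:lb}

\subsection{Proof Strategy}

From now on $\sigma:=n^{-1/2}$. The main step concerns sets that can still be detected after Gaussian noise of size $\sigma$ is added to each coordinate. The function $W$ below plays the role of a soft wall around the body.

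\begin{proposition}\label{prop:scale}
For $\beta\in(0,1)$ and $P,A\ge1$ there are $\eps=\eps(\beta,P)>0$ and $c_0=c_0(\beta,P,A)>0$ with the following property. Let $X$ have law $\mu=e^{-H-W}$, where $H,W:\R^n\to\R$ are convex, $W$ is nonnegative and nondecreasing in each coordinate, and
\[
|\nabla H|\le A\sqrt n,\qquad\|\nabla W\|_1\le An,\qquad C_P(\mu)\le P,\qquad\int W\,d\mu\le\eps.
\]
If a Borel set $S$ satisfies $\Var\big(\E[1_S(X)\mid X+\sigma Z]\big)\ge\beta$, then
\[
\mu\big(\lb S\cap\{W<1\}\big)\ge c_0\,n^{-1/2}.
\]
\end{proposition}

It is important that $\eps$ does not depend on $A$. Applying the proposition at a suitable scale gives the next lemma.

\begin{lemma}\label{lem:balanced}
Let $\mu_K$ be the uniform probability measure on a convex corner $K\subseteq\R^n$. If $S$ is Borel and $1/4\le\mu_K(S)\le3/4$, then $\mu_K(\lb S)\ge cn^{-1/2}$.
\end{lemma}

We first deduce the main theorem.

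\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Balanced sets.} Let $\mu\propto e^{-V}$ be a monotone measure, with $V$ normalized by $\int V\,d\mu=0$, and let $1/3\le\mu(S)\le2/3$. Put $s=12n$. The closure of
\[
\{(x,z)\in(0,\infty)^{n+s}:V(x)+\|z\|_1\le s\}
\]
is a convex corner. The $x$-marginal $\mu'$ of its uniform measure is proportional to $e^V(1-V/s)_+^s\mu$. Since $1-V^2/s\le e^V(1-V/s)_+^s\le1$, (F) gives $\mu'\le\frac{12}{11}\mu$. Hence $1/4\le\mu'(S)\le3/4$. Lemma~\ref{lem:balanced}, applied to $S\times\R^s$, yields $\mu(\lb S)\ge cn^{-1/2}$.

\emph{Small sets.} Let $\mu$ be monotone and $\mu(S)\le1/2$. Conditioning $\mu$ on an axis-parallel box gives a translate of a monotone measure. Starting from the orthant, repeatedly cut every box into two boxes of equal measure, cycling through the coordinates. The marginal densities in a box are nonincreasing, so the side being cut has finite length in the lower box, at most half its former length. A random point falls in the lower box with probability $1/2$ at each step, independently. Its boxes therefore shrink to a point almost surely. By martingale convergence, the relative measure of $S$ in them tends to $1_S$ almost surely.

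Stop cutting a box as soon as the relative measure of $S$ in it is at least $1/3$. A cut at most doubles this quantity, so it is at most $2/3$ in each stopped box. The stopped boxes are disjoint and cover almost all of $S$. Applying the balanced case in each of them and summing gives \eqref{eq:main} for monotone measures.

\emph{Signs.} Let $\mu$ be unconditional and log-concave, and let $\mu_+$ be $\mu$ conditioned on $(0,\infty)^n$. The product of $\mu_+$ with the uniform measure on $(0,1)^n$ is a monotone measure in dimension $2n$. Its image under
\begin{equation}\label{eq:signs}
(x,u)\mapsto\big(x_i\operatorname{sign}(u_i-\tfrac12)\big)_{i\le n}
\end{equation}
is $\mu$. Changing one input coordinate changes at most one output coordinate, so the $\ell_0$ boundary of the preimage of $S$ lies in the preimage of $\lb S$. This proves \eqref{eq:main}.

Finally, if $S_1,S_2\subseteq K$ are axis-disjoint and $\vol(S_1)\le\vol(S_2)$, then $K\cap\lb S_1\subseteq K\setminus(S_1\cup S_2)$. So $\psi_K\ge cn^{-1/2}$, and the upper bound is in \eqref{eq:cube}.
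\end{proof}

\subsection{Proof of Lemma~\ref{lem:balanced}: Choosing a Scale}

After taking the product of $K$ and $S$ with a cube of fixed dimension, we may assume that $n$ exceeds any given absolute constant.

We pass from $z\in(0,\infty)^n$ to the coordinates $x_i=\log z_i$, which preserves $\ell_0$ distances. Then $K$ becomes $\{N\le0\}$, where $N(x)=\log\|(e^{x_i})_i\|_K$ and $\|\cdot\|_K$ is the gauge of $K$. The function $N$ is a supremum of functions $\log\sum_ib_ie^{x_i}$ with $b_i\ge0$. It is therefore convex and nondecreasing, with $\|\nabla N\|_1=1$. The measure $\mu_K$ now has density proportional to $e^{\sum x_i}$ on $\{N\le0\}$, and $C_P(\mu_K)\le4$. This is Klartag's weighted Poincar\'e inequality \cite{K2}. It is also the Brascamp--Lieb inequality \cite{BL} in the coordinates $r_i=e^{x_i/2}$, where the density is proportional to $\prod_ir_i$ on a convex set.

By (A) there is an absolute constant $P\ge1$ that bounds $C_P$ for every log-concave measure within total variation distance $1/2$ of a log-concave measure with $C_P\le4$. Set
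\[
\beta=\tfrac1{80},\qquad\eps=\min\{\eps(\beta,P),\tfrac14\},\qquad A=1+\tfrac{100}{\eps},\qquad W=(1+AnN)_+,
\]
and let $X$ have law $\mu\propto e^{\sum x_i-W}$. The integral of $e^{\sum x_i}$ over $\{nN\le s\}$ is $e^s\vol(K)$. So the normalizing constant of $\mu$ is $\frac{A}{A-1}e^{-1/A}\vol(K)\ge\vol(K)$, and
\[
\mu\le\mu_K\ \text{ on }\{W\le1\}=\{N\le0\},\qquad\int W\,d\mu=\frac1{A-1}=\frac{\eps}{100}.
\]
The total variation distance between $\mu$ and $\mu_K$ is thus $\mu(W>1)\le1/100$. Hence $C_P(\mu)\le P$ and $\Var_\mu1_S\ge1/6$. It suffices to prove $\mu(\Sigma)\ge cn^{-1/2}$ for $\Sigma=\lb S\cap\{W<1\}$.

Let $\Psi(r)=r^2/2$ for $r\le2\sqrt n$, continued linearly with slope $2\sqrt n$. Let $\Xi$ be independent of $X$, with density proportional to $e^{-\Psi(|z|)}$. Polar coordinates show that $\Pr(|\Xi|>2\sqrt n)\le e^{-cn}$, so $\Xi$ and $Z$ are at total variation distance $o(1)$. Let $Y_0=0$, let $Y_k=X+\sigma^k\Xi$ for $1\le k\le4$, and put
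\[
m_k=\E\Var(1_S(X)\mid Y_k).
\]
Since $m_0\ge1/6$, either $m_k-m_{k+1}\ge1/30$ for some $k\le3$, or $m_k\ge1/30$ for $k=4$. Fix such a $k$.

Let $\mu^y$ be the law of $X$ given $Y_k=y$. Let $\cB_y$ be the ball of radius $2\sqrt n\,\sigma^k$ about $y$ if $k\ge1$, and $\cB_y=\R^n$ if $k=0$. Call $y$ \emph{typical} if $\int W\,d\mu^y\le\eps$ and $\mu^y(\cB_y)\ge1-1/n$. By Markov's inequality, $Y_k$ is typical with probability at least $0.98$. Since $\mu$ is the average of the measures $\mu^{Y_k}$, it is enough to show that $\mu^{Y_k}(\Sigma)\ge cn^{-1/2}$ with probability at least $0.03$.

\emph{Case $k\le3$.} Let $\beta(y)$ be the variance of $\E[1_S(X)\mid X+\sigma^{k+1}Z]$ when $X$ has law $\mu^y$. Then
\[
\E\beta(Y_k)=m_k-\E\Var(1_S(X)\mid Y_k,\,X+\sigma^{k+1}Z)\ge m_k-m_{k+1}-o(1)\ge\tfrac1{40}.
\]
As $\beta(y)\le1/4$, we have $\beta(Y_k)\ge\beta$ with probability at least $0.05$. Take a typical $y$ with $\beta(y)\ge\beta$, and substitute $x=y+\sigma^kx'$. The potential of $\mu^y$ becomes $H(x')+W(y+\sigma^kx')$, where, up to a constant,
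\[
H(x')=1_{k\ge1}\Psi(|x'|)-\sigma^k\sum_ix_i',\qquad|\nabla H|\le3\sqrt n.
\]
In these coordinates $C_P(\mu^y)\le P$. For $k=0$ we have seen this, and for $k\ge1$ it follows from (A) and from (D) applied to $\mu^y$ conditioned on $\cB_y$. Proposition~\ref{prop:scale} gives $\mu^y(\Sigma)\ge cn^{-1/2}$.

\emph{Case $k=4$.} In the same way, with probability at least $0.03$ the point $y=Y_4$ is typical and $\Var_{\mu^y}1_S\ge\beta$. The ball $\cB_y$ has radius $2n^{-3/2}$, so $W$ varies by $o(1)$ on it. Hence on $\cB_y$ we have $W<1$ and $\mu^y=(1+o(1))\gamma$, where $\gamma$ is the law of $y+\sigma^4Z$. Also $\gamma(\cB_y)\ge1-e^{-n/2}$. It follows that $\Var_\gamma1_S\ge\beta/2$. A coordinatewise bijection carries $\gamma$ to the uniform measure on the open cube. So \eqref{eq:cube}, applied to $S$ and the complement of $S\cup\lb S$, gives $\gamma(\lb S)\ge cn^{-1/2}$. Therefore $\mu^y(\Sigma)\ge cn^{-1/2}$. \qed

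\section{Isoperimetry at a Single Scale}\label{sec:flow}

\subsection{Proof Strategy}

This section proves Proposition~\ref{prop:scale}. We write $V=H+W$, and $\lesssim$ denotes an inequality up to a factor that depends only on $A$. We may assume that $H$ and $W$ are smooth, with bounded derivatives of every positive order. Indeed, convolution with a narrow even mollifier changes them uniformly by as little as we like, preserves the gradient bounds and monotonicity, and can only increase $W$. This costs at most a factor $2$ in $\beta$, $P$ and $\eps$.

Suppose that $\rho_t(x)$ is $C^1$ on $[0,1]\times\R^n$, that the vector field $j_t(x)$ is measurable and $C^1$ in $x$, and that $\rho$, $\partial_t\rho$, $j$ and $\nabla j$ are bounded by a multiple of $\mu$. Then
\begin{equation}\label{eq:dual}
\int_S(\rho_0-\rho_1)\,dx\le\int_0^1\!\!\int(\partial_t\rho+\Div j)_-\,dx\,dt+\int_0^1\!\!\int_{\lb S}\sum_i|\partial_ij_i|\,dx\,dt.
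\end{equation}
To see this, let $S^i$ be the union of the lines in direction $i$ that meet $S$. Then $\int_{S^i}\partial_ij_i=0$ and $S^i\setminus S\subseteq\lb S$, so $\int_S\partial_ij_i\le\int_{\lb S}|\partial_ij_i|$.

We construct a flow for \eqref{eq:dual} in four steps.
\begin{enumerate}
\item We move the noisy point $X+\sigma Z$ along straight lines.
\item We let $X$ follow it, by coupling the conditional laws of $X$ along each line.
\item We cut off the flow so that the lines affecting any one point have nearly equal velocities.
\item We shift the flow downward by a random amount, which spreads out its cost at the wall.
\end{enumerate}
The second step costs $\sigma n$ and the third costs $1/\sigma$. This is why $\sigma=n^{-1/2}$.

\subsection{Transport Along Lines}

Let $\nu=\mu*\gamma_\sigma=e^{-U}$, which is log-concave. Let $p_z(x)=e^{U(z)-V(x)}\gamma_\sigma(z-x)$ be the density of $X$ given $X+\sigma Z=z$. Put $h(z)=p_z(S)-\mu(S)$. Then $h$ is smooth, $|h|\le1$, $\int h\,d\nu=0$ and $\int h^2d\nu\ge\beta$.

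Fix $\eta\in(0,1/2]$. Let $T$ be the Brenier map from $\nu_0=(1+\eta h)\nu$ to $\nu$, which is smooth by (C). For $0\le t\le2$ define
\[
\theta(y)=\tfrac12(T(y)-y),\qquad y_t=y+t\theta(y).
\]
The matrix $\nabla\theta$ is symmetric with $\nabla\theta\succ-\frac12I$, and $y\mapsto y_t$ is a diffeomorphism. Let $\nu_t=q_t\nu$ be the image of $\nu_0$ under it. Put
\[
\Delta(z,z')=U(z')-U(z)-\nabla U(z)\cdot(z'-z),\qquad D(y)=\Delta(y,y_2).
\]
The function $t\mapsto\Delta(y,y_t)$ is convex, nonnegative and nondecreasing, and differs from $U(y_t)$ by an affine function. Consequently
\begin{equation}\label{eq:D}
\Delta(y_t,y_{t'})\le D(y)\qquad\text{for }0\le t\le t'\le2.
\end{equation}

\begin{lemma}\label{lem:lines}
We have $q_t\le2$ and $\int h\,d(\nu_0-\nu_1)\ge\eta\beta/4$. Moreover
\[
\int\Big(|\theta|^2+D+\sqrt{1+\HS{\nabla\theta}^2}-1\Big)d\nu\le CP\eta^2.
\]
\end{lemma}

\begin{proof}
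We use McCann's displacement convexity argument \cite{McC}. For fixed $y$ the function
\[
J(t)=\log\det(I+t\nabla\theta(y))-U(y_t)+U(y)
\]
is concave, and $q_t(y_t)=(1+\eta h(y))e^{-J(t)}$. Since $J(0)=0$ and $q_2=1$, we get $q_t(y_t)\le(1+\eta h(y))^{1-t/2}\le2$. In particular,
\[
\int q_1^2\,d\nu\le\int(1+\eta h)^{3/2}d\nu\le\int(1+\eta h)(1+\tfrac12\eta h)\,d\nu=1+\frac{\eta^2}2\int h^2d\nu.
\]
By Cauchy--Schwarz, $\int h\,d\nu_1\le2^{-1/2}\eta\int h^2d\nu$, whereas $\int h\,d\nu_0=\eta\int h^2d\nu$. This proves the second claim.

Since $C_P(\nu)\le P+\sigma^2$ and $\nu\le2\nu_0$, (B) gives $\int|\theta|^2d\nu\le CP\eta^2$. If $\lambda_i$ are the eigenvalues of $\nabla T$, then
\[
\sum_i(\lambda_i-1-\log\lambda_i)+D=2J'(0)-J(2)=2(\Div\theta-\theta\cdot\nabla U)-\log(1+\eta h).
\]
So $\Div\theta-\theta\cdot\nabla U$ is bounded below. Integration by parts against cutoff functions and Fatou's lemma show that its $\nu$-integral is at most $0$. The left side therefore has integral at most $-\int\log(1+\eta h)\,d\nu\le\eta^2$. To finish, note that
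\[
\sqrt{1+\HS{\nabla\theta}^2}-1\le\sum_i\Big(\sqrt{1+(\lambda_i-1)^2}-1\Big)\le C\sum_i(\lambda_i-1-\log\lambda_i).\qedhere
\]
\end{proof}

We only use the lines that start in $G=\{y:|\theta(y)|\le1,\ D(y)\le1\}$. By the lemma, $\nu_0(G)\ge1-CP\eta^2$.

\subsection{Coupling the Conditional Laws}

For $0\le s\le1$ let $\sigma_s=\sigma\sqrt{1-s}$ and $e^{-U_s}=\mu*\gamma_{\sigma_s}$, so that $U_0=U$ and $U_1=V$. Given a Brownian motion $B$ and $z\in\R^n$, consider the F\"ollmer process
\[
X_0^z=z,\qquad dX_s^z=\sigma(dB_s+u_s^z\,ds),\qquad u_s^z=-\sigma\nabla U_s(X_s^z).
\]
Its law is that of $z+\sigma B$, reweighted by $e^{U(z)-V(z+\sigma B_1)}$ (see \cite{Leh}). In particular $X_1^z$ has density $p_z$. Since $\nabla U_s$ is an average of values of $\nabla V$, and $\|\nabla V\|_1\le2An$,
\begin{equation}\label{eq:l1}
\|u_s^z\|_1\le2A\sqrt n.
\end{equation}
The next lemma is Borell's argument \cite{Bor}, with the deficit retained.

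\begin{lemma}\label{lem:borell}
Drive $X^z$ and $X^{z'}$ by the same Brownian motion. Write $X=X_1^z$, $X'=X_1^{z'}$, $b_s=u_s^{z'}-u_s^z$ and $\Delta=\Delta(z,z')$. Then
\begin{equation}\label{eq:energy}
\E\exp\Big(\frac18\int_0^1|b_s|^2ds\Big)\le e^{\Delta/2},\qquad\text{and so}\qquad\E\int_0^1|b_s|^2ds\le4\Delta.
\end{equation}
For every nonnegative $g\in C_c^1(\R^n)$,
\begin{equation}\label{eq:weak}
\frac{d}{d\tau}\Big|_{\tau=0}\int g\,p_{z+\tau(z'-z)}\,dx\ge\E\big[\nabla g(X)\cdot(X'-X)\big]-\Delta\,\E g(X).
\end{equation}
\end{lemma}

\begin{proof}
It\^o's formula gives $V(X)=U(z)-\int u^z\cdot dB-\frac12\int|u^z|^2ds$, and likewise for $X'$. For $\tau\in[0,1]$ let $\bar z,\bar X,\bar u$ be the convex combinations of the two starting points, endpoints and drifts, with weights $1-\tau$ and $\tau$. For $g\ge0$, Girsanov's theorem and the convexity of $V$ give
\begin{align*}
\int g\,p_{\bar z}\,dx&=e^{U(\bar z)}\,\E\Big[g(\bar X)\exp\Big(-V(\bar X)-\int\bar u\cdot dB-\frac12\int|\bar u|^2ds\Big)\Big]\\
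&\ge e^{U(\bar z)-(1-\tau)U(z)-\tau U(z')}\,\E\Big[g(\bar X)\exp\Big(\frac{\tau(1-\tau)}2\int|b_s|^2ds\Big)\Big].
\end{align*}
By convexity of $U$, the factor in front of the last expectation is at least $e^{-\tau\Delta}$. Taking $g=1$ and $\tau=1/2$ gives \eqref{eq:energy}. We also get $\int g\,p_{\bar z}\ge e^{-\tau\Delta}\E g(\bar X)$, with equality at $\tau=0$. Differentiating there gives \eqref{eq:weak}.
\end{proof}

\subsection{A Common Velocity}

Let $\Pi(z)=z/\sqrt{1+|z|^2}$, a $1$-Lipschitz map into the unit ball. For $x,\alpha\in\R^n$ and $t\in[0,1]$ define
\[
\xi(x,\alpha)=\Pi\Big(\frac{\theta(x+\sigma Z)-\alpha}{\sigma}\Big),\qquad d(x,\alpha)=\big(\E|\xi(x,\alpha)|^2\big)^{1/2},\qquad d_t(x,\alpha)=d(x-t\alpha,\alpha).
\]
Thus $d_t(x,\alpha)$ is small when most lines that start around $x-t\alpha$ have velocity close to $\alpha$. The function $d^2$ is smooth, and $|\nabla_xd^2|\le d/\sigma$ by \eqref{eq:bessel}. Hence $d$ is $1/\sigma$-Lipschitz in $x$. It is clearly $1/\sigma$-Lipschitz in $\alpha$.

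\begin{lemma}\label{lem:dsmall}
For $0\le t\le1$ we have $\int\E\,d_t(X_1^{y_t},\theta(y))^2\,d\nu_0(y)\le CP\eta^2$.
\end{lemma}

\begin{proof}
First let $t=0$. Since $\nu_0\le2\nu$, the integral is at most
\[
2\,\E\Big|\Pi\Big(\frac{\theta(X+\sigma Z)-\theta(X+\sigma Z')}{\sigma}\Big)\Big|^2,\qquad X\sim\mu.
\]
Now $|\Pi(z)|^2\le2(\sqrt{1+|z|^2}-1)$, which is a convex function of $z$. By (E), and then Jensen's inequality in $Z'$, the expression is at most $C\int(\sqrt{1+\HS{\nabla\theta}^2}-1)\,d\nu\le CP\eta^2$.

For general $t$, apply Lemma~\ref{lem:borell} to the pair $(y,y_t)$. We have $X_1^{y_t}-t\theta(y)=X_1^y+\sigma\int b_s\,ds$, so
\[
d_t(X_1^{y_t},\theta(y))\le d(X_1^y,\theta(y))+\int_0^1|b_s|\,ds.
\]
By \eqref{eq:D} and \eqref{eq:energy}, the last term has second moment at most $4D(y)$. Lemma~\ref{lem:lines} completes the proof.
\end{proof}

Put $d_*=10^{-3}$ and define subsets of $[0,1]\times\R^n$ by
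\[
O=\Big\{(t,x):\min_{|\alpha|\le1}d_t(x,\alpha)<3d_*\Big\},\qquad O'=\Big\{(t,x):\min_{|\alpha|\le1}d_t(x,\alpha)\le2d_*\Big\}.
\]
We write $O_t$ and $O'_t$ for their slices at time $t$. The set $O_t$ contains the open $d_*\sigma$-neighborhood of $O'_t$.

\begin{lemma}\label{lem:velocity}
There is a smooth vector field $v_t(x)$ on $O$ with
\[
|v|\le2,\qquad\HS{\nabla v}\le1,\qquad\partial_tv+(\nabla v)v=0,
\]
such that $|v_t(x)-\alpha|\le\sigma$ whenever $|\alpha|\le1$ and $d_t(x,\alpha)<3d_*$.
\end{lemma}

The proof, which uses the monotonicity of the Brenier map, is in the appendix.

\subsection{The Flow}

Fix $t\in[0,1]$. Let $z\sim\nu$ be independent of $B$, and let $\cF_s$ be generated by $z$ and $(B_{s'})_{s'\le s}$. Define $y$ by $y_t=z$, and write $\theta=\theta(y)$ and $D=D(y)$. Let $X$, $X'$ and $b_s$ be as in Lemma~\ref{lem:borell} for the pair $(z,z+\theta)=(y_t,y_{t+1})$. Put
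\[
w=X'-X=\theta+\sigma\int_0^1b_s\,ds,\qquad\omega=q_t(z)1_G(y)\in[0,2].
\]
Weighting by $\omega$ amounts to integrating $y$ over $G$ against $\nu_0$.

Because $z\sim\nu$, we have $X\sim\mu$, and $(X_{1-s}^z-X)/\sigma$ is a Brownian motion independent of $X$. In particular $Z_s=(X_s^z-X)/\sigma_s$ is a standard Gaussian vector independent of $X$. Write $\E_x$ for expectation given $X=x$. If $s<1$ and $g$ is bounded and $\cF_s$-measurable, the Markov property gives $\E_xg=\E\hat g(x+\sigma_sZ)$, where $\hat g(X_s^z)=\E[g\mid X_s^z]$. We always use this version of $\E_x$. By \eqref{eq:bessel},
\begin{equation}\label{eq:grad}
\nabla_x\E_xg=\sigma_s^{-1}\E_x[gZ_s^\top].
\end{equation}

Fix a smooth $\chi:\R\to[0,1]$ that equals $1$ on $(-\infty,d_*]$ and $0$ on $[2d_*,\infty)$. The cutoff $\Omega(x)=\chi(d_t(x,\theta))$ satisfies
\begin{equation}\label{eq:Omega}
|\nabla\Omega|\le C\,d_t(x,\theta)/\sigma\le C/\sigma,\qquad\partial_t\Omega=-\theta\cdot\nabla\Omega\quad\text{for fixed }y.
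\end{equation}
With $\kappa=(1-W)_+^2$, define
\[
\phi_t(x)=\E_x[\omega\Omega],\qquad\rho_t=\kappa\mu\phi_t,\qquad j_t=\kappa\mu\,\E_x[\omega\Omega w].
\]
These vanish outside $O'$, and
\[
j=\rho v+\kappa\mu\zeta,\qquad\text{where}\qquad\zeta_t(x)=\E_x[\omega\Omega\,(w-v_t(x))].
\]
We also have $\rho_t(x)=\kappa(x)\int_G\chi(d_t(x,\theta(y)))\,p_{y_t}(x)\,d\nu_0(y)$. As $|\theta|\le1$ on $G$, this shows that $\rho$ is $C^1$ and that $\partial_t\rho$ is bounded by a multiple of $\mu$. The next lemma, proved in the appendix, contains the derivative estimates.

\begin{lemma}\label{lem:bounds}
The field $\zeta_t$ is $C^1$ in $x$, and uniformly in $t$,
\[
0\le\phi\le2,\quad|\nabla\phi|\lesssim\sqrt n,\quad|\zeta|\lesssim1,\quad\HS{\nabla\zeta}\lesssim\sqrt n,\quad\int|\zeta|\,d\mu\lesssim\sigma.
\]
Moreover there is a function $Q_t\ge0$ with $\|Q_t\|_{L^2(\mu)}\lesssim n^{1/4}$ such that
\[
\sum_i\big(|\partial_i\zeta_i|+|\zeta_i|\,\partial_iW\big)\lesssim\sqrt n+Q_t.
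\]
\end{lemma}

Since $|\partial_i(\kappa\mu)|\le(|\partial_iH|+3\partial_iW)\mu$, Lemmas~\ref{lem:velocity} and~\ref{lem:bounds} imply that on $O'$
\begin{gather}
|\nabla(\kappa\mu)|+|\nabla\rho|+\HS{\nabla j}\lesssim n\mu,\label{eq:crude}\\
\sum_i|\partial_ij_i|\lesssim\Big(\sqrt n+Q_t+\sum_i|v_i|\,\partial_iW\Big)\mu.\label{eq:cost}
\end{gather}

Next we check that the flow removes mass from $S$, and that it destroys little mass on the way. Put $e=\partial_t\rho+\Div j$.

\begin{lemma}\label{lem:signal}
We have $\int_S(\rho_0-\rho_1)\,dx\ge\eta\beta/4-CP\eta^2-4\eps$, and $\int(e_t)_-\,dx\le CP\eta^2+4\eps$ for every $t$.
\end{lemma}

\begin{proof}
Since $q_t,q_{t+1}\le2$, both $\E[\omega W(X)]$ and $\E[\omega W(X')]$ are at most $2\eps$. Using $\kappa\ge1-2W$, $\Omega\ge1-Cd_t^2$ and Lemma~\ref{lem:dsmall}, we get
\[
\int\rho_t\,dx=\E[\omega\,\Omega(X)\kappa(X)]\ge1-CP\eta^2-4\eps.
\]
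On the other hand, $\rho_t$ is at most the probability density $\int p_z\,d\nu_t(z)$, which gives $S$ the mass $\mu(S)+\int h\,d\nu_t$. The first claim now follows from Lemma~\ref{lem:lines}.

For the second, let $g\ge0$ be a test function. For each $y\in G$ apply \eqref{eq:weak} to $g\kappa\Omega$ and the pair $(y_t,y_{t+1})$, and integrate against $\nu_0$. With \eqref{eq:D} and \eqref{eq:Omega} this gives
\[
\int g\,e_t\,dx\ge\E\Big[\omega\,g(X)\big(\kappa\,(w-\theta)\cdot\nabla\Omega+\Omega\,w\cdot\nabla\kappa-D\big)\Big],
\]
where all functions of $x$ are evaluated at $X$. As $W$ is convex and nonnegative, $w\cdot\nabla W(X)\le W(X')$. Hence $w\cdot\nabla\kappa\ge-2W(X')$, and
\[
\int(e_t)_-\,dx\le\E\Big[\omega\Big(C\,d_t(X,\theta)\int_0^1|b_s|\,ds+2W(X')+D\Big)\Big].
\]
By Cauchy--Schwarz, \eqref{eq:energy} and Lemmas~\ref{lem:lines} and~\ref{lem:dsmall}, this is at most $CP\eta^2+4\eps$.
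\end{proof}

\subsection{Proof of Proposition~\ref{prop:scale}: Shifting Away From the Wall}

The term $\sum_i|v_i|\partial_iW$ in \eqref{eq:cost} can be of order $n$, and it could be concentrated on $\lb S$. We spread it out using the monotonicity of $W$. Fix $0<\delta\le\min\{10^{-4},1/A\}$ and define a vector field $a$ on $O$ by
\[
a_i=\delta\sigma\sqrt{v_i^2+\sigma^2}.
\]
By Lemma~\ref{lem:velocity},
\begin{equation}\label{eq:a}
|a|\le3\delta\sigma,\qquad\HS{\nabla a}\le\delta\sigma,\qquad\partial_ta=-(\nabla a)v.
\end{equation}
For $r\in[0,1]$ let $\Theta(x)=x+ra_t(x)$. Put $\rho^r=\rho\circ\Theta$ and $j^r=j\circ\Theta$ on $O$, and let both be zero elsewhere. They vanish unless $\Theta(x)\in O'_t$, and hence outside a closed subset of $O$. So they have the same regularity as $\rho$ and $j$. In what follows we only consider points with $\Theta(x)\in O'_t$.

Each $x'\in O'_t$ has exactly one preimage under $\Theta$, namely the fixed point of the contraction $x\mapsto x'-ra_t(x)$ of the closed ball of radius $3\delta\sigma$ about $x'$. Also $|\log\det\nabla\Theta|\le2\sqrt n\,\HS{\nabla a}\le2\delta$. So composing a nonnegative function supported in $O'_t$ with $\Theta$ changes its integral by a factor between $e^{-2\delta}$ and $e^{2\delta}$. Furthermore,
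\begin{equation}\label{eq:shift}
W(\Theta x)\ge W(x),\qquad H(\Theta x)\ge H(x)-3A\delta,\qquad|v(\Theta x)-v(x)|\le\sigma.
\end{equation}
In particular $\mu\circ\Theta\lesssim\mu$, and \eqref{eq:dual} applies to $(\rho^r,j^r)$. We estimate its three terms.

\emph{The left side.} By \eqref{eq:shift} and $|\nabla\phi|\lesssim\sqrt n$, we have $(\rho^r-\rho)_+\lesssim\delta\mu$. Since also $\int\rho_t^r\ge\int\rho_t-2\delta$, it follows that $\int|\rho_t^r-\rho_t|\,dx\lesssim\delta$.

\emph{The destroyed mass.} We have $\nabla j=v(\nabla\rho)^\top+\zeta(\nabla(\kappa\mu))^\top+\kappa\mu(\phi\nabla v+\nabla\zeta)$. By the chain rule and \eqref{eq:a}, $\partial_t\rho^r+\Div j^r-e\circ\Theta$ equals
\[
r\Big[\nabla\rho\cdot(\nabla a)\big(v(\Theta x)-v(x)\big)+\nabla(\kappa\mu)\cdot(\nabla a)\zeta+\kappa\mu\tr\big((\phi\nabla v+\nabla\zeta)\nabla a\big)\Big].
\]
Here $\nabla a$ is evaluated at $x$, and the other functions written without an argument at $\Theta x$. By \eqref{eq:crude}, \eqref{eq:shift} and Lemma~\ref{lem:bounds}, the absolute value of this expression is $\lesssim\delta\,[(1+\sqrt n\,|\zeta|)\mu](\Theta x)$. Its integral is therefore $\lesssim\delta$.

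\emph{The cost.} Let $\Sigma=\lb S\cap\{W<1\}$. If $W(x)\ge1$, then $\kappa$ and $\nabla\kappa$ vanish at $\Theta x$, so $\nabla j^r(x)=0$. Thus only $\Sigma$ contributes. The chain rule gives
\[
\sum_i|\partial_ij_i^r(x)|\le\sum_i|(\partial_ij_i)(\Theta x)|+\HS{\nabla j(\Theta x)}\HS{\nabla a(x)},
\]
and $|v_i(\Theta x)|\le|v_i(x)|+\sigma\le2a_i(x)/(\delta\sigma)$. So by \eqref{eq:crude}, \eqref{eq:cost} and \eqref{eq:shift},
\[
\sum_i|\partial_ij_i^r(x)|\lesssim\sqrt n\,\mu(x)+(Q_t\mu)(\Theta x)+\frac{\sqrt n}{\delta}\,e^{-H(x)}\,a\cdot\nabla W(x+ra)\,e^{-W(x+ra)}.
\]
By Cauchy--Schwarz, the integral of the middle term over $\Sigma$ is $\lesssim n^{1/4}\mu(\Sigma)^{1/2}$. The last term is nonnegative, and it is a derivative in $r$:
\[
\int_0^1a\cdot\nabla W(x+ra)\,e^{-W(x+ra)}\,dr\le e^{-W(x)}.
\]
Its average over $r$ is thus at most $\delta^{-1}\sqrt n\,\mu(x)$.

Now average \eqref{eq:dual} over $r\in[0,1]$ and use Lemma~\ref{lem:signal}. With an absolute constant $C\ge1$ and a constant $C_A$ that depends only on $A$,
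\[
\frac{\eta\beta}4\le CP\eta^2+C\eps+C_A\delta+C_A\Big(\frac{\sqrt n\,\mu(\Sigma)}{\delta}+\big(\sqrt n\,\mu(\Sigma)\big)^{1/2}\Big).
\]
Take $\eta=\beta/(16CP)$ and $\eps=\eta\beta/(16C)$, which do not depend on $A$. Then take $\delta$ so small that $C_A\delta\le\eta\beta/16$. The last term is now at least $\eta\beta/16$, and hence $\sqrt n\,\mu(\Sigma)\ge c_0(\beta,P,A)>0$. \qed

\section{Concentration and Conductance}\label{sec:conc}

\subsection{Proof of Theorem~\ref{thm:conc}: The Knothe Map}

Klartag \cite{K1} bounded the variance of an unconditional function on an unconditional convex body by its squared increments along the coordinate chords. We prove an entropy version using the Knothe map, which is applied to related inequalities in \cite{ALZ,CG}. We show that for a monotone measure $\mu=e^{-V}$,
\begin{equation}\label{eq:laplace}
\log\int e^{g}\,d\mu-\int g\,d\mu\le2\sum_ic_i^2.
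\end{equation}
Through the map \eqref{eq:signs} this gives the same bound for unconditional measures, with $4$ in place of $2$. The theorem follows by applying Markov's inequality to multiples of $g$.

The function $g$ is bounded, and mollifying it preserves the hypothesis, so we may take it smooth. We may also take $V$ finite, smooth and Lipschitz. To do so, extend $V$ evenly in each coordinate, take its infimal convolution with a large multiple of $|\cdot|$, and mollify with a radial kernel. The resulting monotone measures converge to $\mu$ in total variation.

Let $f=e^g/\int e^gd\mu$, and let $T$ be the Knothe map from $f\mu$ to $\mu$. As a function of $x_i$, the component $T_i$ is an increasing $C^1$ bijection of $(0,\infty)$, and $fe^{-V}=e^{-V(T)}\prod_i\partial_iT_i$. By convexity of $V$,
\begin{equation}\label{eq:knothe}
\log f\le\sum_i\big[\log\partial_iT_i-(T_i-x_i)\,\partial_iV\big].
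\end{equation}
With $\mathbf e_i$ the $i$th basis vector, define
\[
f_i(x)=e^{V(x)}\int_0^\infty\big(f\,\partial_iV\,e^{-V}\big)(x+s\mathbf e_i)\,ds.
\]
Since $\partial_iV\ge0$, this is an average of values of $f$ on a line through $x$ in direction $i$. So $r_i=f_i/f$ satisfies $|\log r_i|\le c_i$. Both $T_i$ and $x_i$ vanish at $x_i=0$, and Tonelli's theorem, applied to each of them, gives
\[
\int(T_i-x_i)\,\partial_iV\,f\,d\mu=\int(\partial_iT_i-1)\,f_i\,d\mu.
\]
Integrating \eqref{eq:knothe} against $f\mu$ and maximizing over the value of $\partial_iT_i$, we obtain
\[
\int f\log f\,d\mu\le\sum_i\int\big[\log\partial_iT_i-r_i(\partial_iT_i-1)\big]f\,d\mu\le\sum_i\int(r_i-1-\log r_i)\,f\,d\mu.
\]
If all $c_i\le1$, the right side is at most $\sum_ic_i^2$. Applied to $sg$ for $0<s\le1$, this says that $\frac{d}{ds}\big(\frac1s\log\int e^{sg}d\mu\big)\le\sum_ic_i^2$. Integrating in $s$, as in Herbst's argument \cite{Led}, gives \eqref{eq:laplace} without the factor $2$. In general, set the arguments $x_i$ of $g$ with $c_i>1$ equal to $0$. This changes $g$ by at most $\sum_{c_i>1}c_i^2$, and \eqref{eq:laplace} follows. \qed

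\subsection{Proofs of the Corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:harper}]
We may assume that $S$ is a countable union of compact sets, so that the $\ell_0$ distance $g$ to $S$ is Borel. Since $\lb\{g>k\}\subseteq\{g=k\}$, Theorem~\ref{thm:main} gives $\mu(g>k)\le\frac12(1+cn^{-1/2})^{-k}$ by induction. Theorem~\ref{thm:conc} applied to $-g$ gives $\int g\,d\mu\le4\sqrt n$. Applied to $g$, it then gives $\mu(g>k)\le e^{-k^2/(64n)}$ for $k\ge8\sqrt n$. For a small absolute $c'>0$, the first bound is at most $1-\Phi(c'k/\sqrt n)$ when $k\le8\sqrt n$, and so is the second when $k\ge8\sqrt n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:char}]
Let $M$ be the transition kernel of CHAR and $\mu$ the uniform measure on $K$. The conductance is the infimum of $\mu(S)^{-1}\int_SM(x,S^c)\,d\mu$ over $0<\mu(S)\le1/2$.

The lower bound is the one-step coupling of \cite{LV}. Let $S_1\subseteq S$ and $S_2\subseteq K\setminus S$ consist of the points that change sides in one step with probability less than $1/(2n)$. For two points on a common chord and on opposite sides, these probabilities sum to at least $1/n$. So $S_1$ and $S_2$ are axis-disjoint. Let $S_3=K\setminus(S_1\cup S_2)$. Either $\mu(S_3)\ge\mu(S)/2$, or $\mu(S_1)\ge\mu(S)/2$ and Theorem~\ref{thm:main} applies to $S_1$. In both cases $\mu(S_3)\ge cn^{-1/2}\mu(S)$. By reversibility, $\int_SM(x,S^c)\,d\mu\ge\mu(S_3)/(4n)$.

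For the upper bound let $n=2m$, and take
\[
K=\{(x,y)\in\R^m\times\R^m:\|x\|_\infty+\|y\|_\infty\le1\},\qquad S=\{\|x\|_\infty>\tfrac12\}.
\]
The part of $K$ in one orthant has volume $1/\binom{2m}m$. Put $p=\binom{2m}m4^{-m}\le\min\{\frac12,m^{-1/2}\}$. By symmetry between $x$ and $y$, $\mu(S)=(1-p)/2\in[\frac14,\frac12]$. The walk can leave $S$ only if exactly one $|x_i|$ exceeds $1/2$ and that coordinate is selected. The set of such points has measure
\[
\binom{2m}{m}\,m\,2^{1-m}\int_{1/2}^1(1-t)^m\,dt\le p.
\]
The conductance is therefore at most $4p/n=O(n^{-3/2})$. For odd $n$, take the product with an interval.
\end{proof}

\section{Closing remarks and future directions}

The order $n^{-1/2}$ in Harper's theorem does not require independent coordinates: convexity and sign symmetry are enough. Our method gives a small constant and does not identify the minimizing sets. It also leaves two questions.
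\begin{enumerate}
\item Can the right side of \eqref{eq:main} be multiplied by $\sqrt{\log(1/\mu(S))}$, as in the Gaussian isoperimetric inequality? Theorem~\ref{thm:conc} is consistent with this, but our reduction to balanced sets cannot detect such a gain.
\item Which other symmetries force $\psi_K=\Theta(n^{-1/2})$? The convex hull of $[0,1]^n\cup[-1,0]^n$ shows that central symmetry together with invariance under permutations of the coordinates does not.
\end{enumerate}

\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:velocity}}

Put $\tau=3d_*$. Given $(t,x)\in O$, call $\alpha$ \emph{admissible} if $|\alpha|\le1$ and $d_t(x,\alpha)<\tau$.

We first show that any two admissible vectors $\alpha,\alpha'$ are close. There is a value $z$ of $Z$ at which $|\xi(x-t\alpha,\alpha)|^2+|\xi(x-t\alpha',\alpha')|^2<2\tau^2$. The map $u\mapsto u-\theta(x-tu+\sigma z)$ then takes values of norm at most $2\tau\sigma$ at both $\alpha$ and $\alpha'$. Its derivative is $I+t\nabla\theta\succeq\frac12I$, so
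\begin{equation}\label{eq:cluster}
|\alpha-\alpha'|\le8\tau\sigma.
\end{equation}

Let $m(x,\alpha)=\E\xi(x,\alpha)$, a smooth function. We have $|m|\le d$, and $\sigma\HS{\nabla_xm}\le d$ by \eqref{eq:bessel}. The matrix $\nabla\Pi$ is symmetric, with eigenvalues between $(1-|\Pi|^2)^{3/2}$ and $1$. Hence $\|I+\sigma\nabla_\alpha m\|_{\mathrm{op}}\le\frac32d^2$. Consider
\[
F(u)=u+\sigma\,m(x-tu,u),\qquad\nabla F=I+\sigma\nabla_\alpha m-t\sigma\nabla_xm.
\]
Let $\alpha$ be admissible. On the closed ball of radius $10\tau\sigma$ about $\alpha$ we have $d_t(x,\cdot)\le21\tau<1/10$, so $\|\nabla F\|_{\mathrm{op}}\le1/2$ there. Also $|F(\alpha)-\alpha|\le\tau\sigma$. Thus $F$ has exactly one fixed point in this ball, and it lies within $2\tau\sigma$ of $\alpha$. By \eqref{eq:cluster} the fixed point does not depend on the choice of $\alpha$. Call it $v_t(x)$. Then $|v-\alpha|\le\sigma$ and $|v|\le2$.

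An admissible vector remains admissible near $(t,x)$, so $v$ is smooth by the implicit function theorem. Differentiating $m(x-tv,v)=0$ gives
\[
(I-\nabla F)\,\nabla v=\sigma\nabla_xm,\qquad(I-\nabla F)\,\partial_tv=-\sigma(\nabla_xm)v.
\]
Therefore $\HS{\nabla v}\le2d_t(x,v)\le1$ and $\partial_tv=-(\nabla v)v$. \qed

\subsection{Proof of Lemma~\ref{lem:bounds}}

The bounds on $\phi$ follow from \eqref{eq:bessel}, \eqref{eq:grad} and \eqref{eq:Omega}. Write $\zeta=\zeta^0+\zeta^1$, where
\[
\zeta^0=\E_x[\omega\Omega(\theta-v)],\qquad\zeta^1=\sigma\int_0^1\E_x[\omega\Omega b_s]\,ds.
\]
By Lemma~\ref{lem:velocity}, $|\theta-v|\le\sigma$ whenever $\omega\Omega$ or $\omega\nabla\Omega$ is nonzero. So $|\zeta^0|\le2\sigma$, and
\[
\nabla\zeta^0=\E_x\big[\omega(\theta-v)(\nabla\Omega+\sigma^{-1}\Omega Z_0)^\top\big]-\phi\nabla v
\]
has Hilbert--Schmidt norm at most $C$, by \eqref{eq:bessel}. Consequently $\sum_i(|\partial_i\zeta_i^0|+|\zeta_i^0|\partial_iW)\lesssim\sqrt n$, and $\zeta^0$ satisfies all the required bounds.

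For $\zeta^1$ we use two facts. By \eqref{eq:l1}, $|b_s|\le\|b_s\|_1\lesssim\sqrt n$. By \eqref{eq:D}, \eqref{eq:energy} and the bound $D\le1$ on $G$, each moment of $\omega(\int_0^1|b_s|^2ds)^{1/2}$ is bounded by a constant that depends only on its order. These facts give $|\zeta^1|\lesssim1$ and $\int|\zeta^1|\,d\mu\lesssim\sigma$. By \eqref{eq:grad} and dominated convergence, $\zeta^1$ is $C^1$, with
\begin{equation}\label{eq:zeta1}
\nabla\zeta^1=\sigma\int_0^1\E_x\big[\omega b_s(\nabla\Omega)^\top\big]\,ds+\int_0^1\E_x\big[\omega\Omega b_sZ_s^\top\big]\frac{ds}{\sqrt{1-s}}.
\end{equation}
Hence $\HS{\nabla\zeta^1}\lesssim\sqrt n$, by \eqref{eq:bessel} and \eqref{eq:Omega}. It remains to construct $Q_t$.

\emph{The diagonal of $\nabla\zeta^1$.} The first term of \eqref{eq:zeta1} contributes $\lesssim\sqrt n$ to $\sum_i|\partial_i\zeta_i^1|$, since $\sigma\sum_i|b_{s,i}||\partial_i\Omega|\le C|b_s|$.

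For the second term, note that given $\cF_s$, the vector $Z_s$ has density proportional to $\exp(-|u|^2/2-V(X_s^z-\sigma_su))$. Integration by parts shows that its conditional mean is $\bar Z_s=\sigma_s\E[\nabla V(X)\mid\cF_s]$. Thus $\|\bar Z_s\|_1\lesssim\sqrt n$, and
\[
|\bar Z_s|^2\le\|\bar Z_s\|_1\|\bar Z_s\|_\infty\lesssim\sqrt n\;\E\big[\|Z_s\|_\infty\mid\cF_s\big].
\]
As $Z_s$ is standard Gaussian, the $L^6$ norm of $|\bar Z_s|$ is $\lesssim(n\log2n)^{1/4}$. By (D), the $|b_s|$-Lipschitz function $\sum_i|b_{s,i}||Z_{s,i}-\bar Z_{s,i}|$ of $Z_s$ has conditional mean at most $\|b_s\|_1$, and Gaussian tails at scale $|b_s|$. Therefore
\[
\sum_i|b_{s,i}||Z_{s,i}|\le\|b_s\|_1+|b_s|\,\Gamma_s,\qquad\text{where }\Gamma_s\ge0\text{ and }\|\Gamma_s\|_{L^6}\lesssim(n\log2n)^{1/4}.
\]
It follows that $\sum_i|\partial_i\zeta_i^1|\lesssim\sqrt n+\E_xR$, with $R=\omega\int_0^1|b_s|\Gamma_s(1-s)^{-1/2}ds$. Splitting this integral at $1-1/n$ gives
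\[
R\lesssim\omega\Big(\int_0^1|b_s|^2ds\Big)^{1/2}\Big(\int_0^{1-1/n}\frac{\Gamma_s^2\,ds}{1-s}\Big)^{1/2}+\sqrt n\int_{1-1/n}^1\frac{\Gamma_s\,ds}{\sqrt{1-s}}.
\]
By the inequalities of H\"older and Minkowski, $\|R\|_{L^3}\lesssim n^{1/4}(\log2n)^{3/4}\lesssim n^{1/3}$. Put $Q'=n^{-1/4}(\E_xR)^{3/2}$. Then $\E_xR\le\sqrt n+Q'$ and $\|Q'\|_{L^2(\mu)}\lesssim n^{1/4}$.

\emph{The wall term.} Let $g_{s,i}(x)=\E_x[\omega|b_{s,i}|]$. Then
\[
\sum_i|\zeta_i^1|\,\partial_iW\le Q'':=\sigma\int_0^1\sum_ig_{s,i}\,\partial_iW\,ds.
\]
Integration by parts, \eqref{eq:grad} and the bound $|\partial_iH|\le A/\sigma_s$ give
\[
\int g_{s,i}^2\,\partial_iW\,d\mu=\int\big(2g_{s,i}\,\partial_ig_{s,i}-g_{s,i}^2\,\partial_iH\big)d\mu\lesssim\sigma_s^{-1}\E[\omega b_{s,i}^2].
\]
By Cauchy--Schwarz, $(\sum_ig_{s,i}\partial_iW)^2\le An\sum_ig_{s,i}^2\partial_iW$. Hence
\[
\|Q''\|_{L^2(\mu)}\lesssim n^{1/4}\int_0^1(1-s)^{-1/4}\big(\E[\omega|b_s|^2]\big)^{1/2}ds\lesssim n^{1/4},
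\]
where the last step is Cauchy--Schwarz in $s$. The lemma holds with $Q_t=Q'+Q''$. \qed

\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{ALZ} F.~Ascolani, H.~Lavenant and G.~Zanella. Entropy contraction of the Gibbs sampler under log-concavity. Preprint, 2024.

\bibitem{BKL} P.~Bizeul, B.~Klartag and J.~Lehec. Presenting a proof of the Kannan--Lov\'asz--Simonovits conjecture. arXiv:2610.05474.

\bibitem{Bor} C.~Borell. Diffusion equations and geometric inequalities. \emph{Potential Anal.} 12 (2000).

\bibitem{BL} H.~J.~Brascamp and E.~H.~Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \emph{J. Funct. Anal.} 22 (1976).

\bibitem{CF} D.~Cordero-Erausquin and A.~Figalli. Regularity of monotone transport maps between unbounded domains. arXiv:1902.07621.

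\bibitem{CG} D.~Cordero-Erausquin and N.~Gozlan. Transport proofs of weighted Poincar\'e inequalities for log-concave distributions. arXiv:1407.3217.

\bibitem{F1} M.~Fernandez~V. On the $\ell_0$ isoperimetric coefficient for measurable sets. arXiv preprint, December 2023.

\bibitem{F2} M.~Fernandez~V. Improved $\ell_0$-isoperimetry for convex bodies via mass transport. arXiv:2608.27854.

\bibitem{FMW} M.~Fradelizi, M.~Madiman and L.~Wang. Optimal concentration of information content for log-concave densities. In \emph{High Dimensional Probability VII}, Birkh\"auser, 2016.

\bibitem{GDK} A.~Goyal, G.~Deligiannidis and N.~Kantas. Mixing time bounds for the Gibbs sampler under isoperimetry. Preprint, 2025.

\bibitem{Har} L.~H.~Harper. On an isoperimetric problem for Hamming graphs. \emph{Discrete Appl. Math.} 95 (1999).

\bibitem{K1} B.~Klartag. A Berry--Esseen type inequality for convex bodies with an unconditional basis. \emph{Probab. Theory Related Fields} 145 (2009).

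\bibitem{K2} B.~Klartag. Poincar\'e inequalities and moment maps. arXiv:1104.2791.

\bibitem{KV} Y.~Kook and S.~S.~Vempala. Spectral gaps of Hit-and-Run and Coordinate Hit-and-Run. arXiv:2608.16878.

\bibitem{LV} A.~Laddha and S.~S.~Vempala. Convergence of Gibbs sampling: Coordinate Hit-and-Run mixes fast. \emph{Discrete Comput. Geom.} 70 (2023).

\bibitem{Led} M.~Ledoux. \emph{The Concentration of Measure Phenomenon}. American Mathematical Society, 2001.

\bibitem{Leh} J.~Lehec. Representation formula for the entropy and functional inequalities. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 49 (2013).

\bibitem{Liu} Y.~Liu. The Poincar\'e inequality and quadratic transportation-variance inequalities. arXiv:1902.04196.

\bibitem{McC} R.~J.~McCann. A convexity principle for interacting gases. \emph{Adv. Math.} 128 (1997).

\bibitem{MZ} D.~Mikulincer and I.~Zadik. A dimension-free bound for isoperimetry of unconditional log-concave measures. arXiv:2609.38295.

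\bibitem{Mil} E.~Milman. On the role of convexity in isoperimetry, spectral gap and concentration. \emph{Invent. Math.} 177 (2009).

\bibitem{NRS} H.~Narayanan, A.~Rajaraman and P.~Srivastava. Sampling from convex sets with a cold start using multiscale decompositions. In \emph{Proceedings of STOC}, 2023.

\bibitem{NS} H.~Narayanan and P.~Srivastava. On the mixing time of coordinate Hit-and-Run. \emph{Combin. Probab. Comput.} 31 (2022).

\bibitem{Pis} G.~Pisier. Probabilistic methods in the geometry of Banach spaces. In \emph{Probability and Analysis}, Lecture Notes in Math. 1206, Springer, 1986.

\bibitem{Wad} N.~S.~Wadia. A mixing time bound for Gibbs sampling from log-smooth log-concave distributions. Preprint, 2024.

\end{thebibliography}

\end{document}
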